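# (2,3)-generation of symplectic groups over the integers and over finitely generated rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellegrini and Tamburini Bellani proved that $\mathrm{Sp}_{2n}(q)$ is generated by an involution and an element of order 3 for all $n\ge4$. We prove the same for $\mathrm{Sp}_{2n}(\mathbb Z[t])$ when $n\ge10$, so that a single pair of matrices works over every finite field. We show that $\mathrm{Sp}_{2n}(\mathbb Z)$ is $(2,3)$-generated if and only if $n\ge4$. For every finitely generated commutative ring we determine, up to an absolute constant factor, the rank from which the elementary symplectic group is $(2,3)$-generated.

## 1. Introduction

A group is *$(2,3)$-generated* if it is generated by an involution and an element of order 3. The property passes to non-cyclic quotients.

Rings are commutative with $1\neq0$, and $\mathrm{ESp}_{2n}(R)$ is the elementary symplectic group. It equals $\mathrm{Sp}_{2n}(R)$ for fields, for $\mathbb Z$, and for $\mathbb Z[t_1,\dots,t_d]$ when $n\ge2$ [GMV].

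### Known results

* Pellegrini and Tamburini Bellani [PT] proved that $\mathrm{Sp}_{2n}(q)$ is $(2,3)$-generated for all $n\ge4$ and all $q$. This fails for $n=2$, and for $n=3$ with $q$ odd [PT, Corollary 1.2].
* Vasilyev and Vsemirnov proved that $\mathrm{Sp}_{2n}(\mathbb Z)$ is $(2,3)$-generated for $n=4$ [VV1], $n=5$ [VV2] and $n\ge25$ [VV3].
* Vasilyev [Va] proved that $\mathrm{ESp}_{2n}(R)$ is $(2,3)$-generated for finitely generated $R$ and large $n$. For a ring with $d$ generators his bound is $n\ge13+12\cdot2^d$, which gives $n\ge37$ for $\mathbb Z[t]$.

The numerical bounds of [VV3] and [Va] are quoted from memory and serve only for comparison.

### New results

The range $n\ge 4$ in [PT] is optimal, so we strengthen that theorem by lifting it from finite fields to rings.

**Theorem A.** *For every $n\ge10$, the group $\mathrm{Sp}_{2n}(\mathbb Z[t])$ is $(2,3)$-generated.*

Thus one explicit pair of matrices generates $\mathrm{Sp}_{2n}(q)$ under $t\mapsto a$, for every $q$ and every $a$ with $\mathbb F_q=\mathbb F_p[a]$. The same pair generates $\mathrm{ESp}_{2n}(R)$ for every ring $R=\mathbb Z[a]$. The proof does not use the classification of finite simple groups.

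**Theorem B.** *The group $\mathrm{Sp}_{2n}(\mathbb Z)$ is $(2,3)$-generated if and only if $n\ge4$.*

To my knowledge the cases $6\le n\le24$ were open.

For a finitely generated ring $R$, let $s(R)$ be the least $s\ge1$ for which there is a symmetric $s\times s$ matrix $S$ over $R$ such that

* the entries of $S$ generate $R$ as a ring, and
* the diagonal entries of $S$, together with $1$, generate $R/2R$ as a module over its subring of squares.

**Theorem C.** *Let $R$ be a finitely generated ring.*

(a) *If $n\ge6s(R)+5$, then $\mathrm{ESp}_{2n}(R)$ is $(2,3)$-generated.*

(b) *If $n<(s(R)-1)/4$, then $\mathrm{ESp}_{2n}(R)$ is not generated by any two elements.*

**Corollary D.** *Let $d\ge1$.*

(a) *If $R$ has $d$ generators and every element of $R/2R$ is a square (for example, if $\frac12\in R$), then $\mathrm{ESp}_{2n}(R)$ is $(2,3)$-generated for $n\ge6\lceil\sqrt{2d}\,\rceil+5$.*

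(b) *The group $\mathrm{Sp}_{2n}(\mathbb Z[t_1,\dots,t_d])$ is $(2,3)$-generated for $n\ge6\cdot2^d-1$, and is not $(2,3)$-generated for $n<2^d$.*

I do not know whether Theorem A holds for $4\le n\le9$. For those ranks, the case of non-prime finite fields still rests on [PT].

The use of nearly monomial generators goes back to Tamburini and her coauthors, for example [ST]. The idea of obtaining $\mathrm{SL}_3$ from three conjugates of a power of the commutator is taken from [PT]. Our generators are designed so that this power is an elementary matrix with coefficient $\pm1$, which lets the argument run over any ring. Form parameters are due to Bak [B]. The equivalence relation in Section 7 is borrowed from work on mapping class groups [K].

## 2. Notation

Let $V=R^{2n}$ with its standard alternating form. We call $\langle u,v\rangle$ the *product* of $u$ and $v$. A vector, matrix or symplectic basis is *integral* if it is the image of one defined over $\mathbb Z$.

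For $\langle u,v\rangle=0$ and $r\in R$, define symplectic transformations
$$E(u,v)w=w+\langle u,w\rangle v+\langle v,w\rangle u,\qquad T(u,r)w=w+r\langle u,w\rangle u .$$
Conjugation by a symplectic map $g$ replaces $u,v$ by $gu,gv$. We have $E(u,v)=E(v,u)$ and
$$E(u,v)E(u,v')=E(u,v+v')\,T(u,\langle v,v'\rangle),\qquad T(u+v,r)=T(u,r)T(v,r)E(u,rv).\tag{1}$$
If $u,u'$ are orthogonal to each other and to $m,m'$, then
$$[E(u,m),E(u',m')]=E(u,\langle m,m'\rangle u').\tag{2}$$

The group $\mathrm{ESp}_{2n}(R)$ is generated by the $T(u,r)$ and $E(u,ru')$, where $u,u'$ are orthogonal standard basis vectors. Any integral symplectic basis gives the same group, because $\mathrm{Sp}_{2n}(\mathbb Z)=\mathrm{ESp}_{2n}(\mathbb Z)$.

A *form parameter* is an additive subgroup $\Gamma\supseteq2R$ of $R$ with $r^2\Gamma\subseteq\Gamma$ for all $r$. A *$\Gamma$-form* is a map $q:V\to R/\Gamma$ satisfying
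$$q(rv)=r^2q(v),\qquad q(v+w)=q(v)+q(w)+\langle v,w\rangle .$$
If $q(u)=q(v)=0$, then $E(u,v)$ preserves $q$.

## 3. A generation criterion

Let $\mathcal B=\{a_i,b_i: i\in\mathbb Z/3\}$ be part of an integral symplectic basis, with $\langle a_i,b_i\rangle=1$. Let $U$ be its span, let $N=U^\perp$, and let $\pi:V\to N$ be the orthogonal projection.

Let $x,y\in \mathrm{Sp}(V)$ with $x^2=1$, and put $H=\langle x,y\rangle$. Write $\bar x=\pi x|_N$ and $\bar y=\pi y|_N$. Let $\mathcal A$ be the subring of $\mathrm{End}(N)$ generated by $\bar x$ and $\bar y$.

**Proposition 3.1.** *The following conditions together imply $H\supseteq\mathrm{ESp}_{2n}(R)$.*

**(P1)** *We have $ya_i=a_{i+1}$ and $yb_i=b_{i+1}$. For some integer $\varepsilon$ and some $z,z'\in N$,*
$$xa_0=-a_0,\quad xa_1=a_1,\quad xa_2=-a_2+\varepsilon a_0+z,$$
$$xb_2=-b_2,\quad xb_1=b_1,\quad xb_0=-b_0+\varepsilon b_2+z'.$$

**(P2)** $E(a_1,b_2)\in H$.

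**(P3)** *Each of $\mathcal Az$ and $\mathcal Az'$ contains two vectors with product $\pm1$.*

**(P4)** *If $\Lambda$ is a subring of $R$ and $V_0\ni a_0$ is an $H$-invariant $\Lambda$-submodule of $V$ with $\langle V_0,V_0\rangle\subseteq\Lambda$, then $V_0=V$.*

**(P5)** *If $H$ preserves a $\Gamma$-form $q$ with $q(a_0)=0$, then $\Gamma=R$.*

*Proof.* We extend maps of $U$ or $N$ to $V$ by the identity.

*Step 1: new generators for $H$.* Conjugating (P2) by $y$ and using (2), we get $E(a_i,b_j)\in H$ for all $i\ne j$. These elements generate the image $G$ of $\mathrm{SL}_3(\mathbb Z)$, acting naturally on the $a_i$ and dually on the $b_i$. Since $y|_U\in G$, we have $\bar y\in H$.

Conjugating $E(b_1,a_2)$ and $E(a_1,b_0)$ by $x$ and using (1) gives $E(b_1,z),E(a_1,z')\in H$. Conjugating by $G$ gives $E(b_i,z),E(a_i,z')\in H$ for all $i$.

From $\langle xa_2,xb_0\rangle=0$ we get $\langle z,z'\rangle=2\varepsilon$. Hence $h=E(a_0,z')E(b_2,-z)x$ satisfies
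$$ha_2=-a_2+\varepsilon a_0,\qquad hb_0=-b_0-\varepsilon b_2,$$
and $h$ agrees with $x$ on the rest of $\mathcal B$. So $h$ preserves $U$ and $N$, and $h|_U\in G$. For $m\in N$ we have $xm\in\bar xm+Ra_0+Rb_2$, and therefore $h|_N=\bar x$. Thus
$$H=\langle G,\ \bar x,\ \bar y,\ E(b_0,z),\ E(a_0,z')\rangle.\tag{3}$$

*Step 2: short root elements.* For $u\in\mathcal B$ put
$$M(u)=\{m\in N: E(u,m)T(u,k)\in H\text{ for some }k\in R\}.$$
By (1) and (3), this is an $\mathcal A$-module. Also $z\in M(b_i)$ and $z'\in M(a_i)$. By (P3) and (2), $H$ contains $E(b_i,b_j)$ and $E(a_i,a_j)$ for $i\neq j$.

So $H$ contains $E(u,u')$ whenever $u,u'\in\mathcal B$ have different indices. The group these elements generate acts trivially on $N$. It contains monomial matrices inducing the Weyl group of type $D_3$, and these permute the pairs $(u,u')$ transitively up to signs. Hence
$$M=M(u),\qquad\Lambda=\{r:E(u,ru')\in H\},\qquad\Gamma=\{r:T(u,r)\in H\}$$
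do not depend on $u,u'$. Moreover $E(u,z),E(u,z')\in H$ for all $u\in\mathcal B$. By (2), $\Lambda$ is a subring containing $\langle M,M\rangle$.

Let $g=E(a_0,m)T(a_0,k)\in H$ with $m\in N$, and let $r\in\Lambda$. The element $E(a_1,-rb_0)\in H$ sends $a_0$ to $a_0+ra_1$. By (1), it conjugates $g$ to
$$g\cdot E(a_1,rm)T(a_1,r^2k)\cdot E(a_0,rka_1).$$
For $r=1$ the middle factor is a $G$-conjugate of $g$, so $k\in\Lambda$. For general $r\in\Lambda$ it follows that
$$E(a_1,rm)T(a_1,r^2k)\in H.\tag{4}$$
So $M$ is a $\Lambda$-module. By (3), the module $V_0=\Lambda\mathcal B\oplus M$ is $H$-invariant. Condition (P4) now gives $\Lambda=R$ and $M=N$.

*Step 3: long root elements.* We have $[E(a_0,a_1),E(a_0,rb_1)]=T(a_0,2r)$. Together with (4) for $m=0$, this shows that $\Gamma$ is a form parameter.

Define $q:N\to R/\Gamma$ by the condition $E(a_0,m)T(a_0,q(m))\in H$. By (1) and (4), $q$ is a $\Gamma$-form on $N$. It is invariant under $\bar x,\bar y$ and vanishes at $z,z'$. Extend it to $V$ by
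$$q\Big(m+\sum(\alpha_ia_i+\beta_ib_i)\Big)=q(m)+\sum\alpha_i\beta_i .$$
Every generator in (3) preserves $q$, so $\Gamma=R$ by (P5).

Thus $H$ contains $E(u,m)$, $E(u,ru')$ and $T(u,r)$ for all $u,u'$ as above, all $m\in N$ and all $r\in R$. For orthogonal $m,m'\in N$ it contains $E(m,rm')=[E(m,a_0),E(m',rb_0)]$. It contains $T(a_0+m,r)$, the conjugate of $T(a_0,r)$ by $E(b_0,-m)$, and hence $T(m,r)$ by (1). So $H\supseteq\mathrm{ESp}_{2n}(R)$. ∎

## 4. The construction

Let $W=Re\oplus Rf$ with $\langle e,f\rangle=1$. Let $\omega$ be the map of order 3 given by $e\mapsto f\mapsto-e-f$. We write $W_i$ for copies of $W$, and $w_i$ for the copy of $w\in W$ in $W_i$. In Sections 4–6 we put $x'=yxy^{-1}$ and $x_0'=yx_0y^{-1}$.

### Branches

A *branch* is a finite set $Y$ with a root $o$, a permutation $y$ of $Y$, and a fixed-point-free involution $x_0$ of $Y\setminus\{o\}$, built by the following rules.

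* A *point* is $\{o\}$.
* A *loop* is $\{o,\alpha,\beta\}$, with $y=(o\,\alpha\,\beta)$ and $x_0=(\alpha\,\beta)$.
* The *join* $Y_1\vee Y_2$ is $Y_1\sqcup Y_2\sqcup\{o,o_1,o_2\}$. Here $y$ has the new cycle $(o\,o_1\,o_2)$, and $x_0$ interchanges $o_i$ with the root of $Y_i$.

Every branch has odd size.

**Lemma 4.1.** *Start at $o$ and apply $x_0',x_0,x_0',\dots$ alternately. This walk visits every element of the branch once and ends at $y(o)$.*

*Proof.* For a point there is nothing to prove. For a loop the walk is $o,\beta,\alpha$. For a join it is $o$, the walk of $Y_2$ reversed, $o_2$, the walk of $Y_1$ reversed, $o_1$. ∎

### The core

Fix a point or loop $Z$, called the *twisted piece*. Let $D$ be either $Z$ or a join $Y\vee Z$; in the first case put $Y=\emptyset$. Label the root of $D$ by $3$. In the second case, label the new cycle $(3\,4\,5)$.

Put $I=\{0,1,2\}\sqcup D$ and $\ell=|I|-1$, so that $\ell$ is odd. Extend $y$ by the cycle $(0\,1\,2)$. Let $x_0$ fix $0$ and $1$ and interchange $2$ and $3$.

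On the orthogonal sum $C=\bigoplus_{i\in I}W_i$, set $yw_i=w_{y(i)}$ and $x_0w_i=w_{x_0(i)}$, with these exceptions:

* $x_0=-1$ on $W_0$;
* if $Z$ is a point, $y$ acts on its block as $\omega$;
* if $Z$ is a loop $\{o,\alpha,\beta\}$, then $x_0$ interchanges $w_\alpha$ and $(\omega w)_\beta$.

Put $d_0=-x_0x_0'$. On $W_1$ we have $x_0=1$ and $x_0'=-1$, so $d_0=1$ there.

By Lemma 4.1, the other $\ell$ blocks lie on a single alternating walk: $0$, then the walk of $D$ reversed, then $2$. For $D=Y\vee Z$ the order is $0,4,Y,5,Z,3,2$. At the two ends, $x_0=-1$ on $W_0$ and $x_0'=1$ on $W_2$.

Identify these blocks along the walk by means of $x_0'$ and $x_0$. Then $x_0x_0'$ becomes a signed $\ell$-cycle with exactly one minus sign. Hence $d_0^\ell=1$ on $C$.

The vectors $u_j=d_0^je_0$, for $j\in\mathbb Z/\ell$, lie one in each block of the walk. They are copies of $\pm e$ in the blocks before $Z$, and of $\pm\omega^{\pm1}e$ in the blocks after $Z$. Put
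$$P=\sum_jRu_j,\qquad L=Re_1\oplus P,\qquad\sigma=\sum_ju_j .$$
The module $L$ is totally isotropic. We have $x_0u_j=-u_{-j}$, and so $x_0\sigma=-\sigma$ and $x_0'\sigma=\sigma$.

### The generators

Let $V=C\perp F$ with $F=F'\perp F''$. We assume that $x_0$ and $y$ act symplectically on $F'$ and on $F''$, with
$$x_0^2=y^3=(x_0x_0')^\ell=1\quad\text{on }F.$$
Choose an integral vector $v\in F'$ with $x_0v=v$. Let $\gamma$ be a product of maps $T(e_i,r)$ and $E(e_i,w)$, where $i\in Y$ and $w\in F''+\sum_{j\in Y}Re_j$. Define
$$x=\gamma\,x_0E(e_0,v)\,\gamma^{-1},\qquad\kappa=-\sum_{j=1}^{\ell}\langle v,d_0^jyv\rangle .$$
Since $x_0$ inverts $E(e_0,v)$, the element $x$ is an involution. The element $y$ has order 3.

All data used below are specializations of data over a polynomial ring over $\mathbb Z$. When proving identities, we may therefore assume $\mathbb Q\subseteq R$.

**Lemma 4.2.** *We have $(xx')^{2\ell}=E(e_1,\kappa\sigma)$. Moreover $x,x'$ act on $L$ as $x_0,x_0'$.*

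*Proof.* Write $l\cdot w=E(l,w)-1$ for $l\in L$ and $w\in L+F$. The Lie algebra $\mathfrak n=L\cdot F+L\cdot L$ annihilates $L$. Its subspace $L\cdot L\cong\mathrm{Sym}^2L$ is central, and
$$[l\cdot w,\ l'\cdot w']=\langle w,w'\rangle\,l\cdot l'.$$
The subalgebra $\mathfrak n''=P\cdot F''+P\cdot P$ is $d_0$-stable and commutes with $L\cdot F'$.

Put $g=\gamma x_0\gamma^{-1}x_0$. Both $g$ and $ygy^{-1}$ lie in $\exp\mathfrak n''$. Indeed, $g=1$ if $Y=\emptyset$, and otherwise $e_i\in P$ for all $i\in Y\cup\{4,5\}$. Now
$$x=E(e_0,-v)\,g\,x_0,\qquad x'=x_0'\,(yg^{-1}y^{-1})\,E(e_1,yv),$$
which proves the second assertion.

For $d=-xx'$ these formulas give
$$d^\ell=g''A_0B_1A_1B_2\cdots A_{\ell-1}B_\ell\,d_0^\ell,$$
where $g''\in\exp\mathfrak n''$, $A_j=E(u_j,-d_0^jv)$ and $B_j=E(e_1,d_0^jyv)$. Write this as $\exp(X_1+X_2)\,d_0^\ell$ with $X_1\in L\cdot F$ and $X_2\in L\cdot L$. Since $d_0^\ell$ is $1$ on $C$ and $-1$ on $F$,
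$$d^{2\ell}=\exp(X_1+X_2)\exp(-X_1+X_2)=\exp(2X_2).$$
In the Campbell–Hausdorff formula, only the pairs $(A_0,B_j)$ contribute to the coefficient of $e_1\cdot u_0$. So this coefficient in $2X_2$ is $\kappa$.

Both $x$ and $x'$ invert $d$. Hence $x_0$ and $x_0'$ negate $X_2$, and $d_0$ fixes it. Write
$$2X_2=r\,e_1\cdot e_1+e_1\cdot w+Q,\qquad w\in P,\quad Q\in P\cdot P.$$
Since $x_0e_1=e_1$, we have $r=0$. The element $Q$ is fixed by $d_0$, so it is a combination of the sums $\sum_ju_j\cdot u_{j+k}$. Each of these sums is fixed by $x_0$, so $Q=0$. Finally $w$ is fixed by $d_0$, so $w=\kappa\sigma$. ∎

The component of $\sigma$ in $W_2$ is $\pm\omega^{\pm1}e$, so $\langle e_2,\sigma\rangle=\pm1$. Choose $b_2=\pm\sigma$ with $\langle e_2,b_2\rangle=1$, and put
$$a_i=e_i\ \ (i=0,1,2),\qquad b_0=yb_2,\qquad b_1=y^2b_2,\qquad\psi=xy\sigma.$$

**Lemma 4.3.** *Suppose $\kappa=\pm1$.*

(a) *Conditions (P1) and (P2) hold. The module $\mathcal Az$ contains two vectors with product $1$. Also $\langle z',\bar yz'\rangle=\langle\psi,y\psi\rangle$.*

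(b) *The orbit $He_0$ contains $e_i$ for all $i\in I$ and $f_i$ for all $i\in I\setminus Y$. If $\gamma=1$, it contains $f_i$ for all $i\in I$.*

(c) *Every $V_0$ as in (P4) contains $v$. For every $q$ as in (P5), we have $1\in\Gamma$ and $q(v)=0$.*

*Proof.* We have $\langle e_0,\sigma\rangle=\langle e_1,\sigma\rangle=0$, so $\langle a_i,b_j\rangle=\delta_{ij}$. From $x\sigma=-\sigma$ and $x'\sigma=\sigma$ we get $xb_2=-b_2$ and $xb_1=b_1$. Hence $\langle b_1,b_2\rangle=0$, and applying $y$ shows that all the $b_i$ are orthogonal.

Also $xa_0=-a_0$, $xa_1=a_1$ and $xa_2=e_3$. We can compute the products of $xa_2$ and $xb_0$ with $\mathcal B$ from the identities $\langle xw,w'\rangle=\langle w,xw'\rangle$ and $\langle xw,w\rangle=0$. This gives (P1), with $\varepsilon=\langle e_3,b_0\rangle$ and $z=\pi e_3$.

Lemma 4.2 gives (P2). The formula for $\langle z',\bar yz'\rangle$ holds because $\pm\psi=xb_0\in z'+\sum Rb_i$.

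Let $\rho$ be the root of $Z$. Either $\rho=3$, or $xy^2$ maps $w_3$ to $w_\rho$. On $W_\rho$, the map $\omega$ is induced by $y$ if $Z$ is a point, and by $yxy$ if $Z$ is a loop. So successive applications of $x$ and $y$ carry $e_3$ to $e_\rho$, $f_\rho$ and $-e_\rho-f_\rho$, without entering $W_0,W_1,W_2$.

Each vector $w$ met on the way has the form $\pi w+\sum k_ia_i$ with integers $k_i$. Hence $\pi yw=\bar y\pi w$ and $\pi xw=\bar x\pi w+k_2z$. So $\pi e_\rho$ and $\pi f_\rho$ lie in $\mathcal Az$, and their product is $1$. This proves (a).

For (b), move $e_\rho$ and $f_\rho$ from block to block. This is possible because $\gamma$ fixes every $e_i$, and fixes $f_i$ for $i\in I\setminus Y$.

For (c), the equation $xf_0=-f_0+v$ gives $v\in V_0$ and $q(v)=0$. Finally, $q$ vanishes at $e_\rho$, $f_\rho$ and $e_\rho+f_\rho$, so $1\in\Gamma$. ∎

Below, $W_*$ and $W_\diamond$ denote blocks on which $x_0=1$ and $y=\omega^{-1}$. A summand $e_*$ of $v$ contributes $\langle e,\omega^{-1}e\rangle=-1$ to $\kappa$.

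## 5. Proof of Theorem C(a)

Let $S=(s_{ij})$ be a matrix of size $s=s(R)$ as in the definition of $s(R)$. Write
$$n=6s+5+4k+2\delta+\delta',\qquad k\ge0,\quad\delta,\delta'\in\{0,1\}.$$

Build $Y$ by joins, in any order, from $k$ points and $s$ loops $\{o^{(i)},\alpha_i,\beta_i\}$. Then $|Y|=6s+4k-3$. Label the root of $Y$ by $7$, and label $y(7)$ by $8$. These are distinct, since $Y$ is not a point.

Let $Z$ be a point if $\delta=0$ and a loop if $\delta=1$, and let $D=Y\vee Z$. Take $F'=W_*$ and $v=e_*$. Take $F''=W_\diamond$ if $\delta'=1$, and $F''=0$ otherwise. Then $V$ has rank $2n$ and $\kappa=-1$.

Let $\gamma$ fix every $e_i$ and send $f_i$ to $f_i+\sum_j\gamma_{ij}e_j$. Here $(\gamma_{ij})$ is the symmetric matrix with entries
$$\gamma_{\alpha_i\alpha_j}=s_{ij},\qquad\gamma_{7,8}=r,\qquad\gamma_{\alpha_1,\diamond}=1\ \ (\text{if }\delta'=1),$$
and with all entries not determined by these equal to zero. The integer $r$ is chosen below.

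The maps $x_0$, $y$ and $E(e_0,v)$ are integral, and $\gamma$ is elementary. So $H\le\mathrm{ESp}_{2n}(R)$. By Lemma 4.3, it remains to check (P3) for $z'$, together with (P4) and (P5).

**(P3).** For $i\in Y$, the component of $y\sigma$ in $W_i$ is $\pm e_i$. So $\gamma$ fixes $y\sigma$. Hence $\psi=\gamma\psi_0$, where $\psi_0=x_0E(e_0,v)y\sigma$ is integral and independent of $S$ and $r$.

Block $3$ comes after $Z$ on the walk, so
$$\eta:=\langle e_7,\psi_0\rangle=\langle e_4,y\sigma\rangle=\langle e_3,\sigma\rangle=\pm1.$$
The vector $\psi_0$ is orthogonal to $F''$ and to $e_i$ for all $i\in Y\setminus\{7\}$. Therefore $\psi=\psi_0+\eta re_8$, and
$$\langle\psi,y\psi\rangle=\langle\psi_0,y\psi_0\rangle+r.$$
Choose the integer $r$ so that this equals $1$.

**(P4).** By Lemma 4.3, $V_0$ contains $e_*$, all $e_i$ with $i\in I$, and all $f_i$ with $i\in I\setminus Y$.

Suppose that $i\in Y\cup\{4\}$ is not one of the $\alpha_j,\beta_j$. Then $xf_i-f_{x_0(i)}$ is an integer combination of the $e_j$ with $j\in I$. Such steps, together with $y$, lead from $4$ to every element of $Y$. So $f_i\in V_0$ for all $i\in I$.

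Next,
$$xf_{\beta_i}=f_{\alpha_i}+\sum_js_{ij}e_{\alpha_j}+\gamma_{\alpha_i,7}\,e_7+\gamma_{\alpha_i,\diamond}\,e_\diamond,\tag{5}$$
with the last term absent if $\delta'=0$. Thus $s_{ij}=\langle xf_{\beta_i},f_{\alpha_j}\rangle\in\Lambda$, so $\Lambda=R$. If $\delta'=1$, then (5) with $i=1$ gives $e_\diamond\in V_0$. Applying $y$ to $e_*$ and $e_\diamond$, we obtain $V_0=V$.

**(P5).** We know that $1\in\Gamma$ and that $q(e_i)=0$ for $i\in I$. If $\delta'=1$, invariance under $y$ gives $q(e_\diamond)=q(f_\diamond)=q(e_\diamond+f_\diamond)$. Hence $q(e_\diamond)=1=0$ in $R/\Gamma$.

Invariance under $y$ also gives $q(f_{\beta_i})=q(f_{\alpha_i})$. Applying $q$ to (5) therefore gives $s_{ii}\in\Gamma$. By the choice of $S$, we get $\Gamma=R$.

Proposition 3.1 now gives $H=\mathrm{ESp}_{2n}(R)$. ∎

## 6. Ranks 7 to 10

In this section $\gamma=1$ and $F''=0$. We take $R=\mathbb Z$ for $n=7,8,9$, and $R=\mathbb Z[t]$ for $n=10$. In each case we show that $H=\mathrm{Sp}_{2n}(R)$.

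### Ranks 7 and 9

Take $F=W_*$ and $v=e_*$, so that $\kappa=-1$. Over $\mathbb Z$, conditions (P4) and (P5) follow at once from Lemma 4.3. It suffices to show that $\langle\psi,y\psi\rangle=\pm1$.

For $n=7$, let $D=Z$ be the loop $(3\,4\,5)$. Then
$$\sigma=e_0+e_4-f_5+(e+f)_3-(e+f)_2,$$
$$\psi=(e+f)_0+e_1-f_2-(e+f)_4-e_5-e_*.$$
The blocks $0,1,2,5,*$ contribute $-1,1,1,1,-1$ to $\langle\psi,y\psi\rangle$, and the others contribute $0$. The sum is $1$.

For $n=9$, let $D=Y\vee Z$ with points $Y=\{7\}$ and $Z=\{6\}$. Then
$$\sigma=e_0+e_4-e_7-e_5+e_6-(e+f)_3+(e+f)_2,$$
$$\psi=-(e+f)_0+e_1-e_2-e_4+f_5+e_6-(e+f)_7+e_*.$$
The blocks $0,1,5,6,*$ contribute $-1,-1,1,1,-1$, and the others contribute $0$. The sum is $-1$.

### Ranks 8 and 10

Let $D=Z$ be a point, so that $\ell=3$. Given a symplectic module $X$ and $g\in\mathrm{Sp}(X)$, define maps of $X^3$ by
$$y(w_1,w_2,w_3)=(w_3,w_1,w_2),\qquad x_0(w_1,w_2,w_3)=(g^{-1}w_2,\,gw_1,\,w_3).$$
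Then $x_0x_0'(w_1,w_2,w_3)=(g^{-2}w_3,gw_1,gw_2)$, and this map has order 3. A summand $(0,0,e)$ of $v$ contributes $-\langle e,g^2e\rangle$ to $\kappa$.

* For $n=8$, take $X=W$ and $g:e\mapsto f\mapsto-e$. Take $F=X^3\perp W_*$ and $v=(0,0,e)+e_*$.
* For $n=10$, let $X$ have symplectic basis $e,f;\,e',f'$, and let $g:e\mapsto e'\mapsto f\mapsto f'\mapsto-e+tf$. Take $F=X^3$ and $v=(0,0,e)$.

In both cases $\kappa=-1$. The element $yx_0y$ acts as $g$ on the third copy of $X$. So the $\langle x_0,y\rangle$-orbit of $(0,0,e)$ contains each vector $g^ke$ in each of the three copies. For $w\in F$ we have
$$xw=x_0w-\langle v,w\rangle e_0.\tag{6}$$

**(P3).** We have $N=N_0\perp F$, where $N_0=N\cap C$ has rank 2. Both summands are $\mathcal A$-invariant, and $\bar x=x_0$ on $F$.

On $N_0$, the map $\bar x$ is integral and symplectic with square $1$, so it is $\pm1$. Applying $\pi x$ to the formula for $xa_2$ gives $\bar xz=z$. Since $0\neq z\in N_0$, we conclude that $\bar x=1$ on $N_0$.

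Now $z'\in v+N_0$, and $\bar x-1$ kills $N_0$ and $W_*$. Hence $\mathcal Az'$ contains $(-w,gw,0)$ and $(0,-w,gw)$ for every $w=g^ke$. In particular it contains $(-g^{-1}e,e,0)$ and $(0,-f,gf)$, whose product is $-1$.

**(P4).** By Lemma 4.3, $V_0$ contains $v$ and a basis of $C$. By (6), $V_0\cap F$ is invariant under $x_0$ and $y$.

For $n=8$, put $h=x_0y$. The operator $(h^2+1)(h^4+1)$ is $0$ on $X^3$ and $1$ on $W_*$. So $e_*\in V_0$.

In both cases, therefore, $(0,0,e)\in V_0$, and $V_0$ contains a basis of $V$. For $n=10$ it also contains $(0,0,-e+tf)$, so $t\in\Lambda$. Thus $V_0=V$.

**(P5).** We know that $1\in\Gamma$, which settles $n=8$. For $n=10$, equation (6) shows that $q|_F$ is $x_0$-invariant. Since $q(v)=0$, the form vanishes at $(0,0,w)$ for $w=e$, $f$ and $-e+tf$. Hence $t\in\Gamma$, and $\Gamma=\mathbb Z[t]$.

## 7. Rank 6

This case needs a different construction, and the notation here is independent of Sections 3–6. Write $T_u=T(u,1)$. We use two published results.

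* **Janssen** [J, Theorem 2.5], in the unimodular case. Let $\Delta_0\subseteq\mathbb Z^{2n}$ and $G=\langle T_u:u\in\Delta_0\rangle$. Suppose that $\Delta_0$ spans $\mathbb Z^{2n}$, is a single $G$-orbit, and contains two vectors with product $1$. Then $G$ contains the kernel of $\mathrm{Sp}_{2n}(\mathbb Z)\to\mathrm{Sp}_{2n}(2)$.
* **McLaughlin** [M], in dimension 12. An irreducible subgroup of $\mathrm{Sp}_{12}(2)$ generated by transvections is $\mathrm{Sp}_{12}(2)$, an orthogonal group $\mathrm O^\pm_{12}(2)$, or one of $S_{13},S_{14}$ acting on its fully deleted permutation module.

### The generators

Let $X=\mathbb Z^4$ with the form $\alpha\gamma'-\gamma\alpha'+\beta\delta'-\delta\beta'$. Define symplectic maps
$$x(\alpha,\beta,\gamma,\delta)=(\beta-\delta,\ \alpha+\gamma,\ \delta,\ \gamma),\qquad y_0(\alpha,\beta,\gamma,\delta)=(-\delta,\ -\gamma,\ \beta-\gamma,\ \alpha-\delta).$$
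Put $x_0'=y_0^{-1}xy_0$ and $c_0=xx_0'$. Then
$$c_0(\alpha,\beta,\gamma,\delta)=(\delta-\beta,\ \alpha+\gamma,\ \alpha+\gamma-\delta,\ \gamma+\delta-\beta).$$
On $X$ we have $x^2=1$, $\;y_0^2+y_0+1=0$ and $c_0+c_0^{-1}=1$.

Let $k=(3,-1,0,1)$. Then $\langle k,y_0k\rangle=-5$. The vectors
$$k,\quad c_0k=(2,3,2,2);\qquad xk=(-2,3,1,0),\quad x_0'k=(1,4,2,2)$$
form a symplectic basis of $X$.

Let $V=\mathbb Z^{12}$ be the orthogonal sum of $X$ and four planes with symplectic bases $(e,f)$, $(p,q)$, $(a_0,a_1)$ and $(b_0,b_1)$. Call the last two planes $A$ and $B$. Put $a_2=-a_0-a_1$ and $b_2=-b_0-b_1$.

Extend $x$ by $e\leftrightarrow p$, $f\leftrightarrow q$ and $a_i\leftrightarrow b_i$. Extend $y_0$ by the identity on the first plane and by $\omega$ on the other three. With $m=a_0+k$, define
$$y=y_0\,E(e,p+m)\,T_e .$$
Explicitly, for $u\in A\oplus B\oplus X$,
$$ye=e,\quad yf=f+q+y_0m+e,\quad yp=q,\quad yq=e-p-q,\quad yu=y_0u+\langle m,u\rangle e .$$

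Since $y_0^2+y_0+1=0$ on $\{e,f\}^\perp$, the map $y^3$ is trivial on $e^\perp$. Also
$$y^3f=f+\big(3+\langle p+m,y_0(p+m)\rangle\big)e=f+(3+1+1-5)e=f.$$
So $y$ has order 3. Let $H=\langle x,y\rangle$.

### A power of the commutator

Put $x'=y^{-1}xy$ and $c=xx'$. We claim that
$$c^5=T_{b_0}T_{a_0}^{-1}.\tag{7}$$

For $u\in A\oplus B\oplus X$, the formulas above give
$$x'e=e-p-q,\qquad x'p=f-p-m-e,\qquad x'u=x_0'u-\langle m,x_0'u\rangle e+\langle m,u\rangle x'e .$$
On $A\oplus B$ we have $x_0'=x$. In particular $c$ fixes $a_0$ and $b_0$. Also $x'k=x_0'k$.

The operator $\Phi=c+c^{-1}$ commutes with $x$ and $x'$, and satisfies
$$\Phi a_0=2a_0,\qquad\Phi e=-2e-a_0-k,\qquad\Phi k=k+e.$$
So $\Psi=\Phi^2+\Phi-1$ satisfies $\Psi e=\Psi k=-a_0$.

Since $c^5-1=c^2(c-1)\Psi$, the element $c^5$ fixes $e$ and $k$. Its fixed space is invariant under $x$ and $x'$, so it contains $e,f,p,q$ and $X$.

For $u\in A\oplus B$ we have $(c-1)u=-\langle b_0,u\rangle p+\langle a_0,u\rangle ce$. Since $\Psi p=-b_0$ and $\Psi ce=-a_0$, it follows that
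$$(c^5-1)u=\langle b_0,u\rangle b_0-\langle a_0,u\rangle a_0 .$$
This proves (7).

### Generation

Write $u\sim w$ if $T_uT_w^{-1}\in H$. This is an $H$-invariant equivalence relation, and $u\sim-u$. By (7), $a_0\sim b_0$. Applying $y,y,x,y,y$ in turn gives
$$a_1\sim b_1,\quad a_2+e\sim b_2,\quad a_2\sim b_2+p,\quad a_0-e\sim b_0+q,\quad a_1-e\sim b_1+e-p-q.$$

Put $\tau_i=T_{a_i}T_{b_i}^{-1}\in H$ for $i=0,1$. The element $\tau_0^{-1}\tau_1^{-1}$ sends $a_0$ to $a_1$ and $b_0$ to $-b_1$. Applied to the fourth relation, it gives $a_1-e\sim b_1-q$.

So $T_{b_1-q}T_{a_1-e}^{-1}\in H$. Applying this element to the fifth relation gives $a_1-e\sim p-e$. Applying $y$ then gives $a_2\sim q-e$.

The group $\langle\tau_0,\tau_1\rangle$ fixes $q-e$ and induces $\mathrm{SL}_2(\mathbb Z)$ on $A$. Hence $a_0\sim a_1\sim a_2$. The class $\Delta$ of $a_0$ thus contains $xa_0$ and $ya_0$, so it is $H$-invariant. It contains every vector in the relations above, and also $e+f=-xy(q-e)$.

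For $u,w\in\Delta$ we have $T_uw=T_uT_w^{-1}w\in\Delta$. Since $(T_{a_0}T_{a_1})^6=1$, the map $T_{a_0}$ permutes $\Delta$. Hence every $T_u$ with $u\in\Delta$ permutes $\Delta$.

Join two vectors of $\Delta$ when their product is $\pm1$, and let $\Delta_0$ be the connected component of $a_0$. It contains the path
$$a_0,\quad a_1,\quad a_0-e,\quad e+f,\quad p-e,\quad b_0+q,\quad b_1,\quad b_0.$$
So $\Delta_0$ contains $xa_0$ and $ya_0$, and is $H$-invariant.

The group $G=\langle T_u:u\in\Delta_0\rangle$ is normalized by $H$. It preserves $\Delta_0$, because $T_u$ is a graph automorphism fixing $u$. It is transitive on $\Delta_0$, because adjacent vectors $u,w$ lie in one orbit of $\langle T_u,T_w\rangle$.

The span of $\Delta_0$ is $H$-invariant and contains the four planes. So it contains $y^{-1}f=f-p-m-e$, hence $k$, and hence $X$. By Janssen's theorem, $G$ contains the kernel of reduction modulo 2.

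The image $\bar G$ of $G$ modulo 2 is irreducible. Indeed, a nonzero invariant subspace is not orthogonal to some $u\in\Delta_0$. It then contains $u$, and hence all of $\Delta_0$. We now exclude the proper subgroups in McLaughlin's list.

* A quadratic form preserved by $\bar G$ takes the value $1$ on $\Delta_0$. But $a_0$, $a_0-e$, $b_2=y^2b_0$, $b_2+p=xy^2a_0$ and $p-e$ are five pairwise orthogonal vectors of $\Delta_0$ whose sum is $0$ modulo 2. So $\bar G$ is not orthogonal.
* Suppose $\bar G$ is $S_{13}$ or $S_{14}$. It has only inner automorphisms and is absolutely irreducible over $\mathbb F_2$, so it is self-normalizing. Then $y$ reduces to a product of at most four 3-cycles, and $y-1$ has rank at most 8 modulo 2. But modulo 2, $y-1$ is invertible on the 10-dimensional space $e^\perp/\langle e\rangle$.

Hence $G=\mathrm{Sp}_{12}(\mathbb Z)$. The elements $T_uT_w^{-1}$ with $u,w\in\Delta_0$ lie in $H$, and they generate a normal subgroup of $G$ with cyclic quotient. Since $\mathrm{Sp}_{12}(\mathbb Z)$ is perfect, $H=\mathrm{Sp}_{12}(\mathbb Z)$.

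## 8. Completion of the proofs

**Theorem A.** The matrix $S=(t)$ shows that $s(\mathbb Z[t])=1$. So Theorem C(a) covers $n\ge11$, and Section 6 covers $n=10$. ∎

**Theorem B.** For $n\ge10$, put $t=0$ in Theorem A. Sections 6 and 7 cover $6\le n\le9$, and [VV1, VV2] cover $n=4,5$. For $n=2,3$, the quotient $\mathrm{Sp}_{2n}(5)$ is not $(2,3)$-generated [PT, Corollary 1.2]. For $n=1$, the group is non-abelian and its only involution is central. ∎

**Theorem C(b).** Suppose $g,h$ generate $\mathrm{ESp}_{2n}(R)$. The inverse of a symplectic matrix has the same entries up to sign. So the $8n^2$ entries of $g$ and $h$ generate $R$.

Put $q_0\big(\sum(\alpha_ie_i+\beta_if_i)\big)=\sum\alpha_i\beta_i$. Let $\Gamma$ be the form parameter generated by the $4n$ values $q_0(gw)$ and $q_0(hw)$, where $w$ runs over the standard basis. Then $q_0\bmod\Gamma$ is a $\Gamma$-form preserved by $g$ and $h$, and hence by every $T(e_1,r)$. So $r=q_0(f_1+re_1)\in\Gamma$ for all $r\in R$.

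Thus these $4n$ values generate $R/2R$ over its squares. A symmetric matrix of size $4n+1$ has room for them on the diagonal and for the $8n^2$ entries above it. Hence $s(R)\le4n+1$. ∎

**Corollary D.** In (a) the condition on the diagonal is vacuous, so $s(R)\le\lceil\sqrt{2d}\,\rceil$. In (b), placing the non-constant squarefree monomials on the diagonal gives $s(R)\le2^d-1$. Both positive statements follow from Theorem C(a).

Conversely, suppose that $x,y$ of orders $2,3$ generate $\mathrm{Sp}_{2n}(\mathbb Z[t_1,\dots,t_d])$. Then $n\ge4$ by Theorem B. Let them act on $K^{2n}$, where $K=\mathbb F_2(t_1,\dots,t_d)$. Let $K_0$ be the subfield of squares, so that $[K:K_0]=2^d$.

The quadratic form $q_1=q_0+q_0\circ y+q_0\circ y^2$ is $y$-invariant and polarizes to the symplectic form. The map $\delta(w)=q_1(xw)+q_1(w)$ is additive and satisfies $\delta(rw)=r^2\delta(w)$. It vanishes on $\ker(x-1)$, which has dimension at least $n$ because $(x-1)^2=0$. So the image $\Gamma$ of $\delta$ is a $K_0$-space of dimension at most $n$.

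The $\Gamma$-form $q=q_1\bmod\Gamma$ is preserved by $x$ and $y$. Invariance under $E(e_1,e_2)$ gives $q(e_1)=0$. Invariance under $T(e_1,r)$ then gives $r\in\Gamma$ for every polynomial $r$. So $\Gamma=K$, and $2^d\le n$. ∎
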